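# A short proof of the consistency–robustness tradeoff for multi-stage bipartite matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lindermayr, Megow and Paul proved that $k$-stage vertex-weighted fractional bipartite matching with predictions admits an algorithm that is $R$-robust and $\bigl(k(1-R)^{1/k}+R-(k-1)\bigr)$-consistent. We give a self-contained proof of about one page. It uses a different algorithm, which applies one logarithmic barrier to every vertex in every stage and treats a prediction as a constant discount. Both guarantees follow from a single first-order inequality. It remains only to show that no vertex is overfilled, which follows from a telescoping product and AM–GM. The same proof covers the online model, AdWords and fractional predictions.

## 1. Introduction

### The problem

A bipartite graph has a known set $S$ of supply vertices with weights $w_j>0$. Its demand vertices arrive, with their edges, in $k$ stages, where $k$ is known. In each stage the algorithm irrevocably matches the new demand vertices fractionally. The *load* of a vertex is the total amount matched to it, and it may not exceed $1$. The value of a fractional matching is $\sum_{j\in S}w_j\cdot(\text{load of }j)$.

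An *integral prediction* is a matching of the graph. In each stage $s<k$ the algorithm is shown the predicted edges of that stage. The predicted edges of stage $k$ are an optimal completion of the earlier ones and are not shown.

Let $\mathrm{ALG}$, $\mathrm{OPT}$ and $\mathrm{PRD}$ be the values of the algorithm, the offline optimum and the prediction. An algorithm is *$R$-robust* if always $\mathrm{ALG}\ge R\cdot\mathrm{OPT}$, and *$C$-consistent* if always $\mathrm{ALG}\ge C\cdot\mathrm{PRD}$.

**Theorem 1** (Lindermayr, Megow and Paul [9, Theorem 1]). *Let $k\ge2$ and $0\le R\le 1-(1-1/k)^k$. There is an algorithm for $k$-stage vertex-weighted fractional bipartite matching with integral predictions that is $R$-robust and $C_k(R)$-consistent, where*
$$C_k(R)=k(1-R)^{1/k}+R-(k-1).$$

### Previous results

Without predictions, Feng, Niazadeh and Saberi [6] obtained the optimal ratio $3/4$ for two stages. Feng and Niazadeh [5] obtained the optimal ratio $1-(1-1/k)^k$ for all $k$. With predictions, Jin and Ma [7] proved the case $k=2$ of Theorem 1 and showed that it is tight. Choo, Jin and Shin [1] gave a tradeoff for one-by-one arrivals, which [9] improved in the vertex-weighted case.

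For $k\ge3$, Theorem 1 is the best tradeoff I know of, and the proof in [9] is the only one I know of. That proof uses seventeen lemmas, counting those in its appendices. Its algorithm has three rules: a capped penalty for unpredicted vertices, a truncated difference quotient of polynomial "safety curves" for predicted vertices, and no penalty in the last stage. The analysis shows that these penalties are continuous, monotone and bounded, and builds an LP dual solution from KKT multipliers. It then distinguishes cases by the time at which a vertex saturates and verifies four families of certificate inequalities.

### What is new

The contribution is a simpler algorithm and proof; the tradeoff is unchanged. Two changes produce the simplification.

1. **A prediction is a constant discount.** The barrier coefficient of a vertex is lowered by $C_k(R)-R$ in the one stage in which the prediction may use it. This removes the safety curves and the second penalty function. Robustness and consistency become a single inequality (Lemma 2).
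2. **Residual capacities are not imposed.** Each stage optimizes over all fractional matchings of its own graph, and we prove afterwards that no vertex is overfilled (Lemma 3). This removes the caps, the multipliers, the saturation cases and the separate analysis of the last stage.

As in [9], the algorithm is deterministic and solves one concave maximization problem per stage. The proof uses only the AM–GM and Bernoulli inequalities and the fact that a feasible directional derivative at a maximum is nonpositive.

Several ingredients come from earlier work, although no earlier result is assumed. Stage-wise regularization is from [5, 6]. Without the discount, our price is the uncapped form of the penalty that [9], extending [7], uses for unpredicted vertices. AM–GM is also applied in [9] to the product that this penalty generates. Splitting value into revenue and utility is standard [2, 3]. Enforcing a guarantee by construction and then showing that the resource suffices is the idea behind threat-based trading [4] and CR-Pursuit [8].

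## 2. Proof of Theorem 1

If $R=0$, follow the prediction and complete it optimally in stage $k$. So assume $R>0$, and put
$$\delta=C_k(R)-R=k(1-R)^{1/k}-(k-1).$$
The range of $R$ gives $0\le\delta<1$. Solving for $1-R$ and using the strict Bernoulli inequality,
$$1-R=\Bigl(1-\frac{1-\delta}{k}\Bigr)^{k}>\delta. \tag{1}$$
Padding with ones to $k$ numbers and applying AM–GM gives the following fact.

> **(∗)** Let $a_1,\dots,a_m\ge0$ with $m\le k$. If $\sum_i(1-a_i)\ge1-\delta$, then $\prod_i a_i\le 1-R$. If the first of these two inequalities is strict, so is the second.

Let $K_s\subseteq[0,1]^S$ be the set of supply-load vectors of fractional matchings that use only edges of stage $s$. It is a polytope, it contains $0$, and it is closed under setting a coordinate to zero. Matchings of the individual stages, with load vectors $z^s\in K_s$, form a fractional matching of the whole graph exactly when $\sum_s z^s_j\le1$ for all $j$.

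Call a supply vertex *due* in stage $s<k$ if the prediction matches it in that stage. All remaining supply vertices are due in stage $k$. Thus each vertex is due once, the prediction uses it only when it is due, and the algorithm knows which vertices are currently due. Put $d^s_j=\delta$ if $j$ is due in stage $s$, and $d_j^s=0$ otherwise.

### The algorithm

Start with $q^0_j=1-R$ for all $j$. In stage $s=1,\dots,k$, play a fractional matching whose load vector $x^s$ maximizes
$$F_s(x)=\sum_j w_j\Bigl(x_j+(q^{s-1}_j-d^s_j)\ln(1-x_j)\Bigr)\qquad\text{over }x\in K_s,$$
where $\ln 0=-\infty$. Then define the *price* $p_j^s$ and add the *revenue* $p_j^sx_j^s$ to the account $q_j$:
$$p^s_j=\frac{q^{s-1}_j-d^s_j}{1-x^s_j},\qquad q^s_j=q^{s-1}_j+p^s_jx^s_j. \tag{2}$$

This is well defined. Inductively $q_j^{s-1}\ge1-R>\delta$, so every logarithm has a positive coefficient. Hence $F_s\to-\infty$ as any $x_j\to1$, while $F_s(0)=0$. So the maximum is attained, and all $x_j^s<1$. It follows that $p^s_j>0$ and $q^s_j\ge q^{s-1}_j$.

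Clearing the denominator in (2) gives the identity for which the barrier was chosen:
$$q^s_j=p^s_j+d^s_j. \tag{3}$$

The partial derivatives of $F_s$ at $x^s$ are $w_j(1-p_j^s)$. Moving from $x^s$ towards another point of $K_s$ cannot increase $F_s$, so
$$\sum_j w_j(1-p^s_j)\,x^s_j\ \ge\ \sum_j w_j(1-p^s_j)\,z_j\qquad\text{for all }z\in K_s. \tag{4}$$
Taking $z$ to be $x^s$ with coordinate $j$ set to zero shows that
$$x^s_j>0\ \Longrightarrow\ p^s_j\le1. \tag{5}$$

### The value

**Lemma 2.** *If $z^s\in K_s$ for all $s$ and $\sum_s z_j^s\le1$ for all $j$, then*
$$\sum_{s,j}w_jx_j^s\ \ge\ \sum_{s,j}(R+d^s_j)\,w_jz^s_j .$$

*Proof.* Let $P_j=\sum_s p_j^sx_j^s\ge0$. Since $q_j^s\le1-R+P_j$, identity (3) gives $1-p^s_j\ge R+d^s_j-P_j$. Using (4) and then this bound,
$$
\begin{aligned}
\sum_{s,j}w_jx_j^s
&=\sum_jw_jP_j+\sum_{s,j}w_j(1-p^s_j)\,x^s_j\\
&\ge\sum_jw_jP_j+\sum_{s,j}w_j(R+d^s_j-P_j)\,z^s_j\\
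&=\sum_jw_jP_j\Bigl(1-\sum_sz_j^s\Bigr)+\sum_{s,j}(R+d^s_j)\,w_jz^s_j .
\end{aligned}
$$
The first sum in the last line is nonnegative. ∎

### No vertex is overfilled

**Lemma 3.** *For every $j$ we have $\sum_s x^s_j\le1$.*

*Proof.* Fix $j$, drop it from the notation, and write stages as subscripts. Put $a_s=1-x_s+d_s>0$. By (2) and (3),
$$q_{s-1}=(1-x_s)\,q_s+d_sx_s. \tag{6}$$
Applying (∗) to the two numbers $x_s$ and $1-x_s+\delta$ gives
$$q_{s-1}\ \ge\ 1-R\ \ge\ x_s(1-x_s+\delta)\ \ge\ (1-x_s)\,x_s+d_sx_s .$$
Since $x_s<1$, comparison with (6) shows that $x_s\le q_s$. Substituting this into the last term of (6) yields
$$q_{s-1}\le a_sq_s. \tag{7}$$

Suppose that $\sum_s x_s>1$, and let $t$ be the last stage with $x_t>0$. By (2) and (5), $q_{t-1}=(1-x_t)p_t+d_t\le a_t$. So (7) telescopes to
$$1-R=q_0\le a_1a_2\cdots a_t .$$
The vertex is due at most once, so $\sum_{s\le t}(1-a_s)\ge\sum_sx_s-\delta>1-\delta$. Then (∗) gives $a_1\cdots a_t<1-R$, a contradiction. ∎

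### Conclusion

By Lemma 3 the algorithm outputs a fractional matching, whose value is $\mathrm{ALG}=\sum_{s,j}w_jx^s_j$. Lemma 2 applied to an optimal matching gives $\mathrm{ALG}\ge R\cdot\mathrm{OPT}$. For the prediction, $z_j^s>0$ implies $d_j^s=\delta$, so Lemma 2 gives
$$\mathrm{ALG}\ge(R+\delta)\cdot\mathrm{PRD}=C_k(R)\cdot\mathrm{PRD}.$$
This proves Theorem 1. ∎

## 3. The online model, AdWords and fractional predictions

This section is not needed for Theorem 1. It shows that the same two lemmas give the other two theorems of [9].

### An unknown number of stages

In the online model, demand vertices arrive one at a time, each with its part of the prediction. Their number is not known in advance.

**Theorem 4** ([9, Theorem 2]). *For $0\le R\le1-1/e$, there is an algorithm for online vertex-weighted fractional matching with integral predictions that is $R$-robust and $(1+R+\ln(1-R))$-consistent.*

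*Proof.* For $R=0$, follow the prediction. Otherwise run the same algorithm with $\delta=1+\ln(1-R)\in[0,1)$, treating each arrival as a stage. A vertex is due when the prediction matches it, if that ever happens.

In place of (1) we have $1-R=e^{\delta-1}>\delta$. Fact (∗) now holds for every $m$, because $a\le e^{a-1}$ gives $\prod_ia_i\le\exp\bigl(-\sum_i(1-a_i)\bigr)$. The rest of Section 2 is unchanged. ∎

### AdWords with fractional predictions

In fractional AdWords, each $j\in S$ has a budget $B_j>0$ and each edge has a bid $b_{ij}>0$. An allocation $y\ge0$ must satisfy $\sum_jy_{ij}\le1$ for each demand $i$. Its *spend* $\sum_ib_{ij}y_{ij}$ on $j$ may not exceed $B_j$, and its value is its total spend. The prediction may now be any feasible fractional allocation, revealed as before.

**Theorem 5** ([9, Theorem 3]). *Theorems 1 and 4 hold for fractional AdWords with fractional predictions.*

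*Proof.* Again we may assume $R>0$. As in [9], we cut each budget into pieces according to the prediction. The pieces play the role of supply vertices, and the weight $w_h$ of a piece $h$ is its size.

Initially $j$ has a single piece, its *remainder*, of size $B_j$. When the prediction for stage $s$ is shown, cut from the remainder a piece whose size is the predicted spend on $j$ in that stage. The new piece is due in stage $s$, and both parts inherit the current account $q$. In stage $k$ of the $k$-stage model, the whole remainder is due. These cuts are possible because the prediction is feasible. Pieces of size zero are discarded.

Let $K_s$ consist of the vectors $x$, with a coordinate in $[0,1]$ for each current piece, for which some allocation $y$ of the stage-$s$ demands satisfies
$$\sum_i b_{ij}y_{ij}=\sum_{h\text{ a piece of }j}w_hx_h\qquad\text{for all }j.$$
This is a polytope containing $0$. It is closed under setting a coordinate to zero, since the allocation to the corresponding $j$ can be scaled down. Run the algorithm of Section 2 over $K_s$, and play an allocation $y$ that witnesses $x^s\in K_s$. Then (2)–(5) hold for the current pieces.

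For the analysis, index everything by the pieces that exist at the end. In stage $s$, such a piece takes the values $x^s,p^s,q^s,d^s,z^s$ of the piece that then contained it. Sizes add up, so all weighted sums are unchanged and (2)–(5) still hold. Each final piece is due at most once. Hence the proofs of Lemmas 2 and 3 apply verbatim.

- **Feasibility.** By Lemma 3, the total spend on $j$ is $\sum_{h\text{ a piece of }j}w_h\sum_sx_h^s\le B_j$.
- **Robustness.** For every piece $h$ of $j$, let $z_h^s$ be the optimum's stage-$s$ spend on $j$ divided by $B_j$. Then $z^s\in K_s$ and $\sum_sz_h^s\le1$, so Lemma 2 gives $\mathrm{ALG}\ge R\cdot\mathrm{OPT}$.
- **Consistency.** If $h$ is the piece of $j$ due in stage $s$, let $z^s_h$ be the predicted stage-$s$ spend on $j$ divided by $w_h$. Let $z_h^s=0$ otherwise. Again $z^s\in K_s$ and $\sum_sz_h^s\le1$, so Lemma 2 gives $\mathrm{ALG}\ge(R+\delta)\cdot\mathrm{PRD}$. ∎

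## References

1. D. Choo, B. Jin and Y. Shin. Learning-augmented online bipartite fractional matching. *NeurIPS*, 2025. arXiv:2505.19252.
2. N. R. Devanur, K. Jain and R. D. Kleinberg. Randomized primal-dual analysis of RANKING for online bipartite matching. *SODA*, 2013.
3. A. Eden, M. Feldman, A. Fiat and K. Segal. An economic-based analysis of RANKING for online bipartite matching. arXiv:1804.06637, 2018.
4. R. El-Yaniv, A. Fiat, R. M. Karp and G. Turpin. Optimal search and one-way trading online algorithms. *Algorithmica* 30, 2001.
5. Y. Feng and R. Niazadeh. Batching and optimal multi-stage bipartite allocations. *Management Science*, 2025. arXiv:2211.16581.
6. Y. Feng, R. Niazadeh and A. Saberi. Two-stage stochastic matching with application to ride hailing. *SODA*, 2021.
7. B. Jin and W. Ma. Online bipartite matching with advice: tight robustness-consistency tradeoffs for the two-stage model. *NeurIPS*, 2022. arXiv:2206.11397.
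8. Q. Lin, H. Yi, J. Pang, M. Chen, A. Wierman, M. Honig and Y. Xiao. Competitive online optimization under inventory constraints. arXiv:1901.09161, 2019.
9. A. Lindermayr, N. Megow and L. Paul. Consistency–robustness tradeoffs for online bipartite allocation with multiple stages. arXiv:2609.15837, 2026.
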